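\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\f}{\varphi}
\newcommand{\sg}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\z}{\zeta}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\loc}{L^1_{\rm loc}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title[Zeros of sections and completely regular growth]
{Zeros of Sections of Arbitrary Exponential Sums and of Functions of Completely Regular Growth}
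\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bleher and Mallison showed that the rescaled zeros of the sections of a generic exponential sum approach a ``rosette''. We remove both of their genericity conditions. For any exponential sum with $d$ exponents of maximal modulus, we find the asymptotics of all the zeros, prove that at most $d-1$ of them stay away from the rosette, and characterize the sums for which none does. We then find the exact range of the limit theorem. The rescaled zeros of the sections of a transcendental entire function of finite order have a nondegenerate limiting distribution if and only if the function has positive order and completely regular growth. The limit is an explicit rosette determined by the order and the indicator. For an arbitrary power series, the only other possible limit is the uniform distribution on a circle.
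\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the zeros of the sections
\begin{equation}
f_n(z)=\sum_{k=0}^n a_kz^k
\end{equation}
of a power series $f(z)=\sum a_kz^k$. For $f=e^z$, Szeg\H o \cite{Sze} found that the zeros, divided by $n$, accumulate on the loop $|\z e^{1-\z}|=1$, $|\z|\le1$, and he computed their limiting distribution. He also treated the sine and the cosine. The behavior near $\z=1$ was determined by Newman and Rivlin \cite{NR}, and the sharp rates of approach by Carpenter, Varga, and Waldvogel \cite{CVW}.

Bleher and Mallison \cite{BM} extended this picture to exponential sums,
\begin{equation}\label{sum}
f(z)=\sum_{j=1}^M c_je^{\la_jz},
\end{equation}
under two hypotheses. Their Condition P says that the convex hull of the $\la_j$ has at least three vertices and has no other $\la_j$ on its boundary. Their Condition Q says that only one $\la_j$ has maximal modulus. They proved that all the rescaled zeros approach a rosette made of segments and arcs, and they obtained the asymptotics and the limiting distribution of the zeros. They indicated that Condition P should be removable, and that without Condition Q the arithmetic of the exponents comes into play.

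Other entire functions have mostly been studied one family at a time. For Mittag-Leffler and Lindel\"of functions see \cite{ESV,Zhe,OZ}, for exponential integrals see Vargas \cite{V2}, and for random coefficients see Kabluchko and Zaporozhets \cite{KZ}. Local scaling limits for functions with prescribed asymptotics are obtained in \cite{V3}. The closest general result known to us is that of Rosenbloom \cite{Ros}, restated in \cite[Theorem 1.1]{V1}. It gives the distribution along a subsequence, in a domain where an $n$-th root of the rescaled function converges and where the normalized tails are assumed to be zero-free and to have no vanishing limit.

Our aim is to drop the hypotheses of \cite{BM} and to determine exactly when each conclusion remains true. As an example, take
\begin{equation}\label{example}
f(z)=2e^z+e^{-z}.
\end{equation}
We will see that for even $n$ the polynomial $f_{n-1}(n\z)$ has a zero tending to $-3$, although the rosette lies in the closed unit disk. So a new class of zeros appears, which we call \emph{wandering zeros}. (In particular, the extension to regular polygons mentioned in \cite[Section 10.2]{BM} needs this qualification.) The results are as follows, with $d$ the number of exponents of maximal modulus.

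\begin{itemize}
\item For \emph{every} nonconstant exponential sum, all but at most $d-1$ zeros approach the rosette at the same rate as for $e^z$. Both the rate and the number $d-1$ are sharp (Theorem \ref{distance}).
\item The wandering zeros follow the zeros of an explicit rational function (Theorem \ref{wandering}). The other zeros are given by an elementary equation, which away from $d$ points is accurate to any prescribed power of $1/n$ (Theorem \ref{allorders}).
\item All the zeros approach the rosette \emph{if and only if} $f'(e^{2\pi i/d}z)/f'(z)$ is constant (Theorem \ref{criterion}). Condition Q is the case $d=1$.
\item For every entire function of positive order and completely regular growth, the rescaled zeros have an explicit limiting distribution, along the full sequence of sections (Theorem \ref{direct}).
\item Conversely, let $f$ be any power series with infinitely many terms, and suppose that under some positive scaling its zeros have a limiting distribution not concentrated at $0$ and $\infty$. Then either $f$ is as in the previous item, or the limit is uniform on a circle and $f$ is not entire of finite order (Theorem \ref{converse}).
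\end{itemize}

Exponential sums are treated in Sections 2--6, with the help of a uniform expansion proved in the Appendix. Sections 7 and 8 contain the general limit theorem and its converse.

Several related works should be mentioned. Finitely many stray zeros governed by a rational function are known for orthogonal polynomials on the circle, see McLaughlin and Miller \cite{MM} and Simon \cite{Sim}, and isolated limit points off the limit curve are allowed for in \cite{V2}. For series which are not entire, equidistribution on a circle is governed by Ostrowski gaps, by a theorem of Carlson and its extensions, see \cite{Fer,Day}. The use of subharmonic compactness to find zero distributions is standard, and the limit sets in Section 8 are those of Azarin \cite{Az}.

\section{Exponential sums and the rosette}

In Sections 2--6, $f$ is a nonconstant sum \eqref{sum} with distinct $\la_j$ and $c_j\ne0$. After a dilation of $z$,
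\[
|\la_1|=\dots=|\la_d|=1>|\la_j|,\qquad j>d.
\]
The letters $c,C$ denote positive constants independent of $n$ and $\z$. Put
\[
H(\z)=\max_j\Re\la_j\z,
\]
and let $\cS$ be the set where the maximum is attained more than once. It is a finite union of rays, empty if $M=1$. Clearly $|f|\le Ce^H$.

\begin{prop}[One-term domination]\label{oneterm}
If $z\notin\cS$ and $H(z)=\Re\la_jz$, then
$f(z)=c_je^{\la_jz}\big(1+O(e^{-c\dist(z,\cS)})\big)$.
\end{prop}

\begin{proof}
The index $j$ stays maximal in the disk of radius $t=\dist(z,\cS)$ about $z$. Hence $\Re(\la_j-\la_k)z\ge t|\la_j-\la_k|$ for all $k$.
\end{proof}

Let $\f(\z)=1+\log|\z|-H(\z)$. On each radius of the unit disk, $\f$ increases strictly from $-\infty$ to a nonnegative value. Therefore
\[
\cG=\{|\z|\le1:\ \f(\z)=0\}
\]
is a Jordan curve. It meets the unit circle only at $\bar\la_1,\dots,\bar\la_d$, which we call the \emph{tips}. Let $D$ be its interior and $\Om$ its exterior on the Riemann sphere. The \emph{rosette} and the distance to the tips are
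\[
\cH=\cG\cup(\cS\cap D),\qquad \de=\de(\z)=\min_{j\le d}|1-\la_j\z|.
\]
We will need the estimate
\begin{equation}\label{geom}
\f(\z)\ge c\,\de(\z)\dist(\z,\cG),\qquad \z\in\Om,\quad |\z|\le1.
\end{equation}
Away from the tips it holds by compactness, since the radial derivative of $\f$ is positive on $\cG$. Near a tip, say $1$, write $\z=re^{i\theta}$, where by symmetry $\theta\ge0$. Then $\f=r(1-\cos\theta)-(r-1-\log r)$, so $\f\ge0$ gives $1-r\le C\theta$ and hence $\de\le C\theta$. Also $re^{i\theta_0}\in\cG$ for some $\theta_0\in[0,\theta]$, and $\f=r(\cos\theta_0-\cos\theta)\ge c\,\theta(\theta-\theta_0)$. This proves \eqref{geom}.

\section{Sections of exponential sums}

As in \cite{BM}, we work with $P_n(\z)=f_{n-1}(n\z)$. Put $A_n=n^n/n!\sim e^n/\sqrt{2\pi n}$, and define $Q_n^\pm$ by
\begin{equation}\label{Q}
P_n(\z)=f(n\z)-A_n\z^nQ_n^+(\z)=-A_n\z^nQ_n^-(\z).
\end{equation}
Introduce the rational functions
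\begin{equation}\label{kappa}
\kappa_0(w)=\frac1{1-w},\qquad \kappa_{k+1}(w)=-\frac{w\kappa_k'(w)}{1-w},
\end{equation}
so that $\kappa_k$ has a pole of order $2k+1$ at $1$, and
\[
R_{n,K}(\z)=\sum_{j=1}^d c_j\la_j^n\sum_{k=0}^{K-1}\frac{\kappa_k(\la_j\z)}{n^k},\qquad
R_n(\z)=R_{n,1}(\z)=\sum_{j=1}^d\frac{c_j\la_j^n}{1-\la_j\z}.
\]

\begin{prop}[Uniform expansion]\label{expansion}
For each $K\ge0$,
\[
Q_n^\pm(\z)=R_{n,K}(\z)+O(n^{-K}\de^{-2K-1}).
\]
This holds for $Q_n^+$ when $|\z|\le1+c\de(\z)$, and for $Q_n^-$ when $1\le|\z|\le2$.
\end{prop}

\begin{proof}
The functions $Q_n^\pm$ depend linearly on $f$. In the notation of the Appendix, the $j$-th term of $f$ contributes $c_j\la_j^nS^\pm(\la_j\z)$ when $\la_j\neq0$. For $j\le d$ apply Proposition \ref{appendix}. Let $j>d$. If $c$ is small, then $|\la_j\z|$ is bounded away from $1$ in the first region, so the contribution to $Q_n^+$ is $O(|\la_j|^n)$. For $|\z|\ge1$ the contribution to $Q_n^-$ is at most $|c_j|e^{n|\la_j|}/A_n$ in modulus. Both are exponentially small.
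\end{proof}

Let $G$ be the closure of $\{(\la_1^n,\dots,\la_d^n):n\in\Z\}$ in the $d$-torus. It is a compact group, so each $\om\in G$ is the limit of $(\la_j^n)_{j\le d}$ along some sequence $n\to+\infty$. We then write $\la^n\to\om$. Put
\[
R^\om(\z)=\sum_{j=1}^d\frac{c_j\om_j}{1-\la_j\z}.
\]
The rational function $\z R^\om(\z)$ has degree $d$ and vanishes at $0$. Hence it has at most $d-1$ other zeros on the sphere. Fix $\ep_0\in(0,\frac14)$ so small that the tips are at distance more than $2\ep_0$ from $\cS$ and
\begin{equation}\label{pole}
|R^\om(\z)|\ge c/\de\qquad\text{if }\de\le\ep_0,\ \om\in G.
\end{equation}

\section{Wandering zeros}

The function $W_n=\z Q_n^-=-P_n/(A_n\z^{n-1})$ is analytic on the sphere minus the origin. Its finite zeros are the nonzero zeros of $P_n$, and it vanishes at $\infty$ to order $n-1-\deg P_n$.

\begin{theo}[Wandering zeros]\label{wandering}
On compact subsets of $\Om$, $W_n=\z R_n+O(n^{-1})$. Consequently, if $\la^n\to\om$, then the zeros of $W_n$ converge locally in $\Om$, with multiplicities, to those of $\z R^\om$.
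\end{theo}

\begin{proof}
For $1\le|\z|\le2$ use Proposition \ref{expansion}, and for $|\z|\ge2$ the maximum principle. For $|\z|\le1$ use Proposition \ref{expansion} and
\begin{equation}\label{E}
E_n(\z):=Q_n^+(\z)-Q_n^-(\z)=\frac{f(n\z)}{A_n\z^n}=O\big(\sqrt n\,e^{-n\f(\z)}\big).
\end{equation}
The last assertion is Hurwitz's theorem.
\end{proof}

Thus the finite limit points of zeros in $\Om$ form the set
\[
\mathcal W=\{\z\in\Om\setminus\{\infty\}:\ R^\om(\z)=0\text{ for some }\om\in G\}.
\]
For \eqref{example} and even $n$, $R_n=(3+\z)/(1-\z^2)$, which gives the zero near $-3$. If $\la_1,\dots,\la_d$ are multiplicatively independent, then $G$ is the whole torus by Kronecker's theorem, and $\mathcal W$ is the part of $\Om\setminus\{\infty\}$ where the polygon inequality
\[
2\max_{j\le d}\Big|\frac{c_j}{1-\la_j\z}\Big|\le\sum_{j\le d}\Big|\frac{c_j}{1-\la_j\z}\Big|
\]
holds. If moreover $d\ge3$ and all $c_j=1$, as in the last example of \cite[Section 10.2]{BM}, then every sufficiently large complex number is a limit point of zeros.

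\section{Genuine, spurious, and transitional zeros}

We treat these three classes of \cite{BM} together, by comparing $P_n$ with
\[
F_{n,K}(\z)=f(n\z)-A_n\z^nR_{n,K}(\z).
\]
Zeros may now be multiple or may cluster, so we use the following lemma.

\begin{lem}\label{circle}
For $N\ge1$ and $a>0$ there are $\eta_0,C>0$ with the following property. Let $g$ be analytic in the unit disk, with $|g|\le1/a$ and $\max_{0\le k\le N}|g^{(k)}(0)|\ge a$. If $0<\eta<\eta_0$, then $|g|>\eta$ on some circle $|w|=r$ with $0<r\le C\eta^{1/N}$.
\end{lem}

\begin{proof}
Let $T$ be the Taylor polynomial of $g$ of degree $N$, and let $\tau\le\frac12$. Then $\max_{|w|\le\tau}|T|\ge a\tau^N/N!$. Choose $r\in[\tau/2,\tau]$ differing by at least $\tau/(4N+4)$ from the modulus of every zero $w_i$ of $T$. If $|w|=r$ and $|w'|\le\tau$, then $|w'-w_i|\le(8N+9)|w-w_i|$. Hence $|T|\ge c\tau^N$ on $|w|=r$, while $g-T=O(\tau^{N+1})$ there. Take $\tau=C\eta^{1/N}$.
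\end{proof}

We say that the zeros of two functions in a set $X$ \emph{agree with accuracy} $e(\z)$ if zeros of the first can be paired one-to-one with zeros of the second, counting multiplicity, so that every zero $\z\in X$ of either function has a partner within $e(\z)$.

\begin{theo}[Asymptotics to all orders]\label{allorders}
Let $K\ge d$ and $p=\frac{K-d+1}{M+d-1}$. If $C_0$ and $n$ are large, the zeros of $P_n$ and $F_{n,K}$ in
$X_n=\{|\z|\le1,\ \de\ge C_0/\sqrt n\}$ agree with accuracy
\begin{equation}\label{accuracy}
O\big((n\de)^{-1}(n\de^2)^{-p}\big).
\end{equation}
In any compact subset of $D$, the zeros of $P_n(\z)$ and $f(n\z)$ agree with accuracy $O(e^{-cn})$.
\end{theo}

\begin{proof}
Write $F=F_{n,K}$. It suffices to find, about each $\z_0\in X_n$, a circle of radius \eqref{accuracy} on which $|P_n-F|<|F|$. Indeed, draw such circles about the zeros of $F$ and $P_n$ in $X_n$. As $\tau$ goes from $0$ to $1$, the zeros of $F+\tau(P_n-F)$ in the union of these disks move continuously and cross none of the circles. This gives the pairing.

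Put $N=M+d-1$. In each case below we choose a local variable $w$, $|w|<1$, and divide $F$ by a zero-free factor. The quotient $g$ will be uniformly close to a member $E$ of a fixed compact family of nonzero exponential polynomials, each of which solves a constant coefficient linear differential equation of order at most $N+1$. On such a family $\max_{k\le N}|E^{(k)}(0)|$ is bounded below, so Lemma \ref{circle} applies to $g$. It then remains to check that $P_n-F$, divided by the same factor, is $O((n\de^2)^{d-1-K})$.

\emph{Case 1: $\z_0$ lies in a fixed compact subset of $D$, such as $|\z_0|\le\frac1{10}$.} Put $\z=\z_0+w/n$ and divide by $e^{nH(\z_0)}$. Then $f(n\z)$ becomes $E=\sum\ga_je^{\la_jw}$ with $c\le\max|\ga_j|\le C$. Both $P_n$ and $F$ become $E+O(e^{-cn})$, because $\f(\z_0)\le-c$. This also proves the last assertion of the theorem.

\emph{Case 2: $|\z_0|\ge\frac1{10}$ and $\de(\z_0)\ge\ep_0$.} Again put $\z=\z_0+w/n$. Let $T(w)$ be the Taylor polynomial of $R_{n,K}(\z_0+w/n)$ of degree $d-1$, and let $\|T\|$ be the largest modulus of its coefficients. No $R^\om$ vanishes to order $d$ at $\z_0$, and $R_{n,K}-R_n=O(n^{-1})$ near $\z_0$. By compactness, $\|T\|\ge cn^{1-d}$. The Taylor remainder is $O(n^{-d})=O(\|T\|/n)$, so
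\[
F(\z)=\sum_{j=1}^Mc_je^{n\la_j\z_0}e^{\la_jw}-A_n\z_0^ne^{w/\z_0}\big(T(w)+O(\|T\|/n)\big).
\]
Divide by $\max(e^{nH(\z_0)},A_n|\z_0|^n\|T\|)$. The quotient is $E+O(n^{-1})$, where $E$ is a combination of the $M+d$ functions $e^{\la_jw}$ and $w^ke^{w/\z_0}$, $k<d$, whose largest coefficient has modulus between $c$ and $C$. These functions are independent, since $1/\z_0$ stays away from all $\la_j$. By Proposition \ref{expansion}, $P_n-F$ becomes $O(n^{-K}/\|T\|)=O(n^{d-1-K})$.

\emph{Case 3: $\de=|1-\la_j\z_0|\le\ep_0$ with $j\le d$.} Put $t=\sqrt n\,\de\ge C_0$ and $\z=\z_0+w/(n\de)$, so that $|\z-\z_0|<\de/t^2$. By \eqref{pole}, $|R_{n,K}(\z_0)|\ge c/\de$ if $C_0$ is large, and $R_{n,K}'=O(\de^{-2})$. With Proposition \ref{oneterm} this gives
\[
e^{-n\la_j\z}F(\z)=c_j+O(e^{-cn})-\ga e^{bw}\big(1+O(t^{-2})\big),
\]
where $\ga=A_n\z_0^ne^{-n\la_j\z_0}R_{n,K}(\z_0)$ and $b=(\z_0^{-1}-\la_j)/\de$. Note that $1\le|b|\le2$. Divide further by $\max(1,|\ga|)$. Then $E$ is a combination of $1$ and $e^{bw}$, and by Proposition \ref{expansion} $P_n-F$ becomes $O(t^{-2K})$.
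\end{proof}

If in Case 2 we have $|R_n(\z_0)|\ge c$ and $n\dist(\z_0,\cS)$ is large, then $E$ can be taken with two terms. The argument then works with $K=N=1$ and gives the accuracy $O(n^{-2})$ of \cite{BM}.

It remains to look within $C_0/\sqrt n$ of a tip. Let $s_{n-1}$ be the section of $e^z$. By \cite{NR}, see also \cite[Theorem B.1]{BM}, $e^{-n-w\sqrt n}s_{n-1}(n+w\sqrt n)\to\frac12\erfc(w/\sqrt2)$ locally uniformly. Hence, for $j\le d$,
\begin{equation}\label{tip}
e^{-n-w\sqrt n}P_n\big(\bar\la_j(1+w/\sqrt n)\big)\to\frac{c_j}2\erfc\frac w{\sqrt2}.
\end{equation}
Indeed, the other exponents of modulus one contribute $O(n^{-1/2})$ by Proposition \ref{appendix} with $K=0$, and the remaining ones contribute $O(e^{-cn})$.

\section{Completeness of zeros}

\begin{theo}[Distance to the rosette]\label{distance}
For large $n$, all but at most $d-1$ zeros of $P_n$ satisfy
\begin{equation}\label{rate}
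\dist(\z,\cH)\le C\,\frac{\log(2+\sqrt n\,\de)}{\sqrt n+n\de}.
\end{equation}
\end{theo}

\begin{proof}
Let $P_n(\z)=0$ and $t=\sqrt n\,\de$. The tips lie on $\cH$, so we may assume that $t\ge C_0$, a large constant.

\emph{Region 1: $\z\in\overline D$.} By \eqref{Q} and Proposition \ref{expansion} with $K=0$, $|f(n\z)|\le Ce^{nH(\z)}/t$. Proposition \ref{oneterm} gives $\dist(\z,\cS)\le C/n$. The shortest segment from $\z$ to $\cS$ either lies in $D$ or meets $\cG$. Hence $\dist(\z,\cH)\le C/n$.

\emph{Region 2: $\z\in\Om$, $\de\le\ep_0$.} By \eqref{pole} and Proposition \ref{expansion}, $|Q_n^-|\ge c/\de$ if $|\z|\ge1$, and $|Q_n^+|\ge c/\de$ if $|\z|\le1$. So $|\z|<1$, and \eqref{E} gives $e^{n\f}\le Ct$. Now \eqref{rate} follows from \eqref{geom}.

\emph{Region 3: $\z\in\Om$, $\de>\ep_0$.} Call the zero \emph{exceptional} if $|\z|>1$ or $n\f(\z)\ge(d+1)\log n$. The others satisfy \eqref{rate} by \eqref{geom}. We claim that if $\la^n\to\om$ and $m\le d$ exceptional zeros $\z_1,\dots,\z_m$ tend to a point $a\in\overline\Om$, then $\z R^\om$ vanishes at $a$ to order at least $m$.

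For $a\in\Om$ this is Theorem \ref{wandering}. Let $a\in\cG$, so that $0<|a|<1$. By \eqref{E}, $E_n=O(n^{-d})$ within $1/n$ of each $\z_i$. For $k\le m$, integrate over the boundary of the union of these disks to get the divided difference
\[
E_n[\z_1,\dots,\z_k]=\frac1{2\pi i}\oint\frac{E_n(\z)\,d\z}{(\z-\z_1)\cdots(\z-\z_k)}=O(n^{k-1-d})\to0.
\]
Since $Q_n^+-E_n$ vanishes at the $\z_i$, with multiplicities, $Q_n^+$ has the same divided differences. Near $a$, $Q_n^+\to R^\om$ uniformly, so they tend to $(R^\om)^{(k-1)}(a)/(k-1)!$. This proves the claim.

If there were $d$ exceptional zeros for infinitely many $n$, a subsequence would produce $d$ zeros of some $\z R^\om$ other than the origin. This is impossible.
\end{proof}

The proof also shows that every zero is described by Theorem \ref{wandering}, Theorem \ref{allorders}, or \eqref{tip}, because the zeros with $|\z|>1$ and $t\ge C_0$ lie in a fixed compact subset of $\Om$.

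The bound \eqref{rate} is $O(n^{-1/2})$ at the tips and $O(n^{-1}\log n)$ away from them. Both orders are attained for $e^z$ \cite{CVW}. The number $d-1$ is attained for any choice of exponents: choose $c_1,\dots,c_d$ by partial fractions so that $R_0=(\z-2)^{d-1}/\prod_{j\le d}(1-\la_j\z)$, and let $\la^n\to(1,\dots,1)$.

\begin{theo}[Absence of wandering zeros]\label{criterion}
The largest distance from a zero of $P_n$ to $\cH$ tends to $0$ if and only if $f'(e^{2\pi i/d}z)/f'(z)$ is constant. In that case all the zeros satisfy \eqref{rate} for large $n$.
\end{theo}

\begin{proof}
Put $\xi=e^{2\pi i/d}$ and $\al_k=\sum_{j\le d}c_j\la_j^k$, $k\in\Z$. Then
\begin{equation}\label{two}
R_n=\sum_{k\ge0}\al_{n+k}\z^k\quad(|\z|<1),\qquad
R_n=-\sum_{k\ge1}\al_{n-k}\z^{-k}\quad(|\z|>1).
\end{equation}

\emph{Sufficiency.} Exponentials are linearly independent, so the terms of $f'$ with $j\le d$ have, on their own, the same symmetry as $f'$. Hence $\la_1,\dots,\la_d$ are the $d$-th roots of $\la_1^d$, and for some $r$ we have $a_k=\al_k=0$ whenever $k\ge1$ and $k\not\equiv r\pmod d$. Let $n+l\equiv r$ with $0\le l<d$. Then
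\[
\z R_n=\frac{\al_{n+l}\,\z^{l+1}}{1-(\la_1\z)^d}.
\]
Apart from the origin, this function vanishes only at $\infty$, to order $d-1-l$. The same is true of its limits with $l$ fixed. By the claim in the preceding proof, exceptional zeros can only tend to $\infty$. But $\deg P_n\le n+l-d$, so $W_n$ already vanishes at $\infty$ to order at least $d-1-l$. By Theorem \ref{wandering} it has no further zeros nearby. Thus there are no exceptional zeros for large $n$.

\emph{Necessity.} Write $R_n=p_n/q$ with $q=\prod_{j\le d}(1-\la_j\z)$. Each $R_n$, $n\in\Z$, is one of the $R^\om$, so by Theorem \ref{wandering} it has no finite zero in $\Om$. Also $p_n\ne0$ at the tips. Hence all roots of $p_n$ lie in the open unit disk. The lowest nonzero coefficient of $p_n$ is therefore at most the highest one in modulus, with equality only if $p_n$ is a monomial.

By \eqref{two}, these two moduli are those of the first nonzero $\al_k$ with $k\ge n$ and of the last nonzero $\al_k$ with $k<n$. So the moduli of the nonzero $\al_k$ form a nonincreasing sequence. But each $\al_k$ is a limit point of $\al_m$ as $m\to+\infty$. Hence this sequence is constant, and every $p_n$ is a monomial.

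Take $r$ with $\al_r\ne0$. Then $p_r=\al_r$, and the identity $\z R_{r+1}=R_r-\al_r$ gives $\z p_{r+1}=\al_r(1-q)$. Thus $q=1-(\la_1\z)^d$, and by \eqref{two} $\al_k=0$ for $k\not\equiv r\pmod d$.

Suppose that $a_{n-1}\ne0$ for infinitely many $n$ with $n-1\not\equiv r$. For these $n$, $\z R_n$ vanishes at $\infty$ and $W_n$ does not. By Theorem \ref{wandering}, a finite zero of $P_n$ tends to $\infty$ along a subsequence, contrary to assumption. So $a_k=0$ for all large $k\not\equiv r$. The exponential sum $f(\xi z)-\xi^rf(z)$ is then a polynomial, hence a constant. Differentiation gives $f'(\xi z)=\xi^{r-1}f'(z)$.
\end{proof}

\section{Limiting distribution of zeros on the rosette}

From now on $f$ is any power series with infinitely many nonzero coefficients. Given $r_n>0$, let $\mu_n$ be the probability measure on the sphere with mass $1/n$ at each zero of $f_n(r_n\z)$, counted with multiplicity, and with the remaining mass at $\infty$. Put $x_n=\log r_n$.

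We use two facts about subharmonic functions $u_n$ which are locally uniformly bounded above in a domain \cite[Theorem 4.1.9]{Hor}.
\begin{itemize}
\item[(S1)] Either $u_n\to-\infty$ locally uniformly, or a subsequence converges in $\loc$ to a subharmonic function.
\item[(S2)] If $u_n\to u$ in $\loc$ with $u$ subharmonic, then $\limsup\max_Xu_n\le\max_Xu$ for every compact $X$.
\end{itemize}
If the domain is $\C$, then in (S2) the maxima over each circle $|\z|=r$ converge. The lower bound follows from the mean value inequality at points $|\z|<r$ and the continuity of $\max_{|\z|=r}u$ in $r$.

For entire $f$ put
\[
V(r)=\log\max_{|z|=r}|f(z)|,\qquad L(x)=\max_k(\log|a_k|+kx).
\]
The largest maximizing $k$ is the central index $\nu(x)$. It is the right derivative of the convex function $L$. For $\ep>0$,
\begin{equation}\label{LV}
L(x)\le V(e^x)\le L(x+\ep)-\log(1-e^{-\ep}).
\end{equation}

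The function $f$ has \emph{completely regular growth of order} $\rho\in(0,\infty)$ if $V(ar)/V(r)\to a^\rho$ as $r\to\infty$ for all $a>0$, and
\begin{equation}\label{crg}
\frac{\log|f(t\z)|}{V(t)}\to H(\z)\quad\text{in }\loc(\C),\qquad t\to\infty,
\end{equation}
for some subharmonic $H$. This is Azarin's form \cite[Theorem 5.6.1.1]{Az} of the Levin--Pfluger definition \cite{Lev}, with an arbitrary proximate order. One has $H(re^{i\theta})=r^\rho h(\theta)$, where the indicator $h$ is Lipschitz, $\max h=1$, and $\Delta_h=h''+\rho^2h$ is a nonnegative measure.

Let $s(\theta)$ be the unique solution in $(0,1]$ of
\[
1+\log s=s\,h(\theta).
\]
Let $\cG$ be the curve $r^\rho=s(\theta)$ and $D$ its interior. Define $\mu_{\rho,h}$ as the sum of the two measures
\begin{equation}\label{measure}
\begin{aligned}
&\frac1{2\pi\rho}\,r^{\rho-1}dr\,\Delta_h(d\theta)&&\text{on }D,\\
&\frac1{2\pi}\Big(|\log s|+\frac{s^2h'^2}{\rho^2|\log s|}\Big)d\theta&&\text{on }\cG\cap\{|\z|<1\}.
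\end{aligned}
\end{equation}

\begin{theo}[Limiting distribution]\label{direct}
Let $f$ have completely regular growth of order $\rho$ with indicator $h$, and let $V(r_n)\sim n/\rho$. Then $\mu_n\to\mu_{\rho,h}$ weakly.
\end{theo}

\begin{proof}
Put $\ell(\z)=\rho^{-1}+\log|\z|$. In the unit disk, $H/\rho>\ell$ exactly in $D$, and equality holds only on $\cG$. Let $U=H/\rho$ in $D$ and $U=\ell$ outside $D$. We first prove that
\begin{equation}\label{potential}
n^{-1}\log|f_n(r_n\z)|\to U\quad\text{in }\loc(\C).
\end{equation}

Let $T_n(\z)=f(r_n\z)-f_n(r_n\z)$. Since $|a_k|r_n^k\le e^{V(r_n)}$,
\begin{equation}\label{upper}
\begin{aligned}
|T_n(\z)|&\le e^{V(r_n)}\frac{|\z|^{n+1}}{1-|\z|},&&|\z|<1,\\
|f_n(r_n\z)|&\le(n+1)e^{V(r_n)}\max(1,|\z|)^n,&&\z\in\C.
\end{aligned}
\end{equation}
By \eqref{LV}, $L(x_n+x)/n\to e^{\rho x}/\rho$, and by convexity $\nu(x_n+x)/n\to e^{\rho x}$. For $k=\nu(x_n+x)$ we therefore have
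\[
n^{-1}\log|a_k(r_n\z)^k|\to e^{\rho x}(\ell(\z)-x).
\]
For large $n$ this term belongs to the tail if $x>0$ and to the section if $x<0$. Apply Cauchy's inequality and let $x\to0$. We obtain
\begin{equation}\label{lower}
\begin{aligned}
\liminf n^{-1}\log\max_{|\z|=1/2}|T_n(\z)|&\ge\ell(1/2),\\
\liminf n^{-1}\log\max_{|\z|=2}|f_n(r_n\z)|&\ge\ell(2).
\end{aligned}
\end{equation}

The functions $n^{-1}\log|T_n|-\ell$ are subharmonic in $0<|\z|<1$. By \eqref{upper}, \eqref{lower}, (S1), and (S2), they are precompact in $\loc$, and each limit is a nonpositive subharmonic function which attains the value $0$. Each limit is thus identically zero. Hence $n^{-1}\log|T_n|\to\ell$ in $0<|\z|<1$. In the same way, $n^{-1}\log|f_n(r_n\z)|\to\ell$ in $|\z|>1$. Also $n^{-1}\log|f(r_n\z)|\to H/\rho$ by \eqref{crg}.

Every subsequence has a further subsequence along which these three limits hold almost everywhere. Since $H/\rho\ne\ell$ almost everywhere in the unit disk, one of $f(r_n\z)$ and $T_n(\z)$ is exponentially larger than the other there. So \eqref{potential} holds almost everywhere along this subsequence. By \eqref{upper} and (S1), it holds in $\loc$ along the whole sequence.

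Taking Laplacians gives $\mu_n\to\mu=\Delta U/2\pi$ vaguely on $\C$. Since $U=\ell$ for $|\z|>1$, $\mu$ has mass one, and the convergence is weak.

It remains to compute $\mu$. Write $\z=e^{x+i\theta}$. There is no mass at the origin, where $U$ is bounded. There is none on the unit circle, because $0\le U-\ell\le(e^{\rho x}-1-\rho x)/\rho$ makes the circular mean of $U$ differentiable at $x=0$. For $x<0$,
\[
U=\ell+\max(\psi,0),\qquad \psi=\rho^{-1}(e^{\rho x}h(\theta)-1)-x,
\]
and $\psi>0$ exactly when $x<g(\theta):=\rho^{-1}\log s(\theta)$. On this boundary $\psi_x=sh-1=-|\log s|$. Where $g<0$, it is locally Lipschitz, with $g'=sh'/(\rho|\log s|)$. Let $\chi$ be a test function supported in $x<0$, and put $\Psi(\theta)=\int_{-\infty}^{g(\theta)}e^{\rho x}\chi\,dx$. Then
\begin{align*}
2\pi\int\chi\,d\mu&=-\iint_{x<g}(\psi_x\chi_x+\psi_\theta\chi_\theta)\,dx\,d\theta\\
&=\int\Big(|\log s|\,\chi(g,\theta)+\rho h\Psi-\frac{h'}\rho\big(\Psi'-sg'\chi(g,\theta)\big)\Big)d\theta\\
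&=\int\Big(|\log s|+\frac{s^2h'^2}{\rho^2|\log s|}\Big)\chi(g,\theta)\,d\theta+\frac1\rho\int\Psi\,d\Delta_h.
\end{align*}
This is \eqref{measure}.
\end{proof}

For an exponential sum, Proposition \ref{oneterm} and (S1) give \eqref{crg} with $\rho=1$, $V(r)\sim r$, and the function $H$ of Section 2. The measure $\mu_{1,h}$ has support $\cH$. Its density is $|\la-\la'|/2\pi$ on the segment corresponding to a side $[\la,\la']$ of the convex hull, and $|\z^{-1}-\la_j|/2\pi$ on the arc where $H=\Re\la_j\z$. So the limiting distribution of \cite[Section 9]{BM} holds without Conditions P and Q, and it does not depend on the arithmetic of the exponents. Together with Sections 4 and 6, this shows that the finite limit points of the zeros of $P_n$ form exactly the set $\cH\cup\mathcal W$.

The support of $\mu_{\rho,h}$ may also be two-dimensional. For irrational $\al$, the function $\sum e^{2\pi i\al k^2}z^k/k!$ has completely regular growth with $\rho=1$ and $h\equiv1$ \cite[Theorem 3]{EO}. Its limiting distribution is therefore $dr\,d\theta/2\pi$ on the unit disk.

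\section{Beyond completely regular growth}

We now show that the hypothesis of Theorem \ref{direct} is necessary. No convergence of the power series is assumed. Put
\[
L_n(x)=\max_{k\le n}(\log|a_k|+kx),
\]
and let $\nu_n(x)$ be the largest maximizing $k$. Different sections are linked by an elementary observation:
\begin{equation}\label{link}
\text{if }\nu_n(y)\le m\le n,\text{ then }L_m=L_n\text{ and }\nu_m=\nu_n\text{ on }(-\infty,y].
\end{equation}

\begin{lem}\label{regular}
Let $\be$ be nondecreasing, right continuous, and nonconstant, and let $\nu_n(x_n+x)/n\to\be(x)$ at its continuity points. Suppose that $0<\be(y)<1$ at some continuity point $y$. Then $\be(x)=\min(1,e^{\rho(x-b)})$ for some $\rho\in(0,\infty)$ and some real $b$, and
\begin{equation}\label{shift}
x_n-x_m\to-\rho^{-1}\log\sg\quad\text{whenever }n\to\infty,\ m/n\to\sg\in(0,\infty).
\end{equation}
\end{lem}

\begin{proof}
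Take $\sg$ with
\begin{equation}\label{sigma}
\max\big(\be(y),\ \be(-\infty)/\be(+\infty)\big)<\sg<1,
\end{equation}
and let $m/n\to\sg$. By \eqref{link}, at continuity points $x\le y$,
\[
\frac1m\,\nu_m\big(x_m+x+(x_n-x_m)\big)\to\frac{\be(x)}\sg.
\]
If $x_n-x_m\to-\infty$ along a subsequence, the monotonicity of $\nu_m$ gives $\be(y)/\sg\le\be(y)$. If $x_n-x_m\to+\infty$, it gives $\be(-\infty)/\sg\ge\be(+\infty)$. Both are false. So $x_n-x_m$ is bounded, and each of its limit points $\tau$ satisfies
\begin{equation}\label{functional}
\be(x+\tau)=\be(x)/\sg,\qquad x<y,
\end{equation}
first off a countable set and then everywhere by right continuity.

Since $\be>0$ near $y$, we have $\tau>0$. Iteration gives $\be(x-k\tau)=\sg^k\be(x)$ for $x<y$ and $k\ge1$. Hence $\be>0$ everywhere, $\be(-\infty)=0$, and
\[
\rho:=\lim_{x\to-\infty}\frac{\log\be(x)}x=-\frac{\log\sg}\tau\in(0,\infty).
\]
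The number $\rho$ depends only on $\be$, so $\tau=-\rho^{-1}\log\sg$ is the only limit point.

Condition \eqref{sigma} now reduces to $\be(y)<\sg<1$, and $y$ may be any sufficiently negative continuity point. This proves \eqref{shift} for $\sg<1$. For $\sg\ge1$, compare both indices with $[n/2]$. Finally, let $x\uparrow y$ in \eqref{functional} and vary $\sg$. We get $\be(x)=\min(1,\be(y)e^{\rho(x-y)})$ for $x\ge y$. As $y$ can be arbitrarily negative, the lemma follows.
\end{proof}

\begin{theo}[Classification of limiting distributions]\label{converse}
Let $f$ be a power series with infinitely many nonzero coefficients. Suppose that for some $r_n>0$ the measures $\mu_n$ converge weakly on the sphere to a measure $\mu$ with $\mu(\C\setminus\{0\})>0$. Then exactly one of the following holds.
\begin{enumerate}
\item $f$ is entire, of completely regular growth of some order $\rho\in(0,\infty)$ with indicator $h$, and $\mu$ is a dilation of $\mu_{\rho,h}$.
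\item $\mu$ is the uniform distribution on a circle centered at $0$, and $f$ is not an entire function of finite order.
\end{enumerate}
\end{theo}

\begin{proof}
\emph{Step 1: the central indices.} The kernel
\[
k(\z,w)=\log|\z-w|-\tfrac12\log(1+|w|^2),\qquad k(\z,\infty)=0,
\]
is a continuous function of $w$ on the sphere with values in $\loc(\C)$. Integrating it against $\mu_n$, we find constants $\ga_n$ such that
\begin{equation}\label{u}
n^{-1}\log|f_n(r_n\z)|-\ga_n\to u\quad\text{in }\loc(\C),
\end{equation}
where $u$ is subharmonic and $\Delta u=2\pi\mu$ on $\C$. Let $B(x)=\max_{|\z|=e^x}u$, and let $\be$ be the right derivative of this convex function. The maximal term of $f_n$ is within a factor $n+1$ of its maximum modulus. Hence
\begin{equation}\label{B}
L_n(x_n+x)/n-\ga_n\to B(x),
\end{equation}
and by convexity $\nu_n(x_n+x)/n\to\be(x)$ at the continuity points of $\be$.

If $B$ is affine on an open interval, the maximum principle gives $u=B(\log|\z|)$ on the corresponding annulus. In particular $\be$ is not constant, since $\mu(\C\setminus\{0\})>0$.

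\emph{Step 2: the circle.} Suppose that $\be$ takes only the values $0$ and $1$, with a jump at $b$. Then $u=\max(\log|\z|,b)+{\rm const}$, so $\mu$ is uniform on $|\z|=e^b$.

Assume that $f$ is entire. Let $y\to\infty$ and put $n=2\nu(y)$. Then $\nu_n(y)=n/2$, which forces $y-x_n\to b$. For any $\ep>0$ and all large $y$ it follows that
\[
\nu(y+\ep)\ge\nu_n(y+\ep)\ge\tfrac34n=\tfrac32\nu(y).
\]
So $\nu$, and hence $L$, grows faster than any exponential, and $f$ has infinite order. This is case (2).

\emph{Step 3: the growth of $f$.} Otherwise Lemma \ref{regular} applies. Multiplying all $r_n$ by a constant, which dilates $\mu$, we may assume that $b=0$. By \eqref{shift},
\[
x_{n+1}-x_n\to0,\qquad \min_{n\le m\le2n}x_m=x_n+o(1),\qquad x_m-x_{[m/2]}\to\rho^{-1}\log2.
\]
Repeated halving of the index shows that $x_n\to\infty$ and $\inf_{m\ge n}x_m=x_n+o(1)$.

For large $m$ we have $\nu_m(x_m-1)<m$, so $L_m=L_{m-1}$ on $(-\infty,x_m-1]$. Thus, for large $n$, the function $L=\sup_mL_m$ equals $L_n$ on $(-\infty,x_n-2]$. In particular $L$ is finite everywhere, and $f$ is entire. Moreover,
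\[
\nu(x_n+x)/n\to e^{\rho x}.
\]
For $x<-2$ this is the definition of $\be$. For other $x$, replace $n$ by a large multiple and use \eqref{shift}. The convergence is locally uniform by monotonicity.

Every large $y$ equals $x_n+o(1)$ for some $n$. Hence $\nu(y+x)/\nu(y)\to e^{\rho x}$ as $y\to\infty$. Since $L'=\nu$, Karamata's integration theorem \cite[Proposition 1.5.8]{BGT} gives $L(y)\sim\nu(y)/\rho$. By \eqref{LV},
\begin{equation}\label{V}
V(ar)/V(r)\to a^\rho,\qquad V(r_n)\sim n/\rho.
\end{equation}
Also $L_n(x_n-2)/n=L(x_n-2)/n$ converges, so $\ga_n$ converges by \eqref{B}. By \eqref{u}, $n^{-1}\log|f_n(r_n\z)|$ has a limit $\widetilde U$ in $\loc(\C)$.

\emph{Step 4: complete regularity.} By \eqref{V} and (S1), the functions $\log|f(t\z)|/(\rho V(t))$ are precompact in $\loc(\C)$ as $t\to\infty$. Let $\mathcal F$ be the set of their limits. By \eqref{V}, $\mathcal F$ is invariant under $v(\z)\mapsto a^\rho v(\z/a)$ for all $a>0$.

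Every large $t$ equals $r_n(1+o(1))$ for some $n$. So each $v\in\mathcal F$ is a subsequential limit of $n^{-1}\log|f(r_n\z)|$. The bound \eqref{upper} and \eqref{V} give $\limsup n^{-1}\log|T_n|\le\ell$ in the unit disk. Applying the triangle inequality to $f(r_n\z)=f_n(r_n\z)+T_n(\z)$ in both directions, we get
\[
\max(v,\ell)=\max(\widetilde U,\ell)\quad\text{a.e. in }|\z|<1,\qquad v\in\mathcal F.
\]
Let $v_1,v_2\in\mathcal F$. Apply this identity to $a^\rho v_i(\z/a)$ and put $\z=az$. Then
\[
\max\big(v_1(z),a^{-\rho}\ell(az)\big)=\max\big(v_2(z),a^{-\rho}\ell(az)\big)\quad\text{a.e. in }|z|<1/a.
\]
As $a\to0$, $a^{-\rho}\ell(az)\to-\infty$. Hence $v_1=v_2$, and \eqref{crg} holds. Theorem \ref{direct} now identifies $\mu$ as $\mu_{\rho,h}$. This is case (1).
\end{proof}

\appendix

\section{Uniform asymptotics of the sections of $e^z$}

The leading term of the expansion below goes back to Szeg\H o \cite{Sze}. We include a proof of the uniform form used above. Put $b_k=n!\,n^k/(n+k)!$ for $k\ge-n$, $b_{-n-1}=0$, and
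\[
S^+(w)=\sum_{k\ge0}b_kw^k,\qquad S^-(w)=-\sum_{k=-n}^{-1}b_kw^k.
\]
Then
\begin{equation}\label{S}
s_{n-1}(nw)=e^{nw}-A_nw^nS^+(w)=-A_nw^nS^-(w).
\end{equation}

\begin{prop}\label{appendix}
For each $K\ge0$,
\[
S^\pm(w)=\sum_{k=0}^{K-1}n^{-k}\kappa_k(w)+O\big(n^{-K}|1-w|^{-2K-1}\big).
\]
This holds for $S^+$ when $|w|\le1+\frac18|1-w|$, and for $S^-$ when $1\le|w|\le2$.
\end{prop}

\begin{proof}
We have $b_0=b_{-1}=1$, and the $b_k$ decrease in both directions. Summation by parts gives $|(1-w)S^+|\le2$ for $|w|\le1$ and $|(1-w)S^-|\le2$ for $|w|\ge1$.

Let $r=|w|$ satisfy $|1-r|\le\frac14|1-w|$. Then $r\ge\frac12$, so $1+\log r-r\ge-(1-r)^2$, and
\[
1+\log r-\Re w=(1+\log r-r)+\tfrac12\big(|1-w|^2-(1-r)^2\big)\ge\tfrac14|1-w|^2.
\]
By \eqref{S}, $|S^+-S^-|\le C\sqrt n\,e^{-n|1-w|^2/4}\le C/|1-w|$ for such $w$. Therefore
\begin{equation}\label{apriori}
|S^\pm(w)|\le\frac C{|1-w|}\qquad\text{if }\pm(|w|-1)\le\tfrac14|1-w|.
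\end{equation}

The identity $b_k-b_{k-1}=-kb_k/n$ gives $(1-w)S^\pm=1-w(S^\pm)'/n$. In terms of the operator $\mathcal D=-\frac w{1-w}\frac d{dw}$, this reads $S^\pm=\kappa_0+n^{-1}\mathcal DS^\pm$. By iteration and \eqref{kappa},
\[
S^\pm=\sum_{k=0}^{K-1}n^{-k}\kappa_k+n^{-K}\mathcal D^KS^\pm.
\]
For $w$ as in the proposition, \eqref{apriori} holds in the disk of radius $|1-w|/20$ about $w$. Cauchy's estimates in this disk give $\mathcal D^KS^\pm=O(|1-w|^{-2K-1})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Az} V. Azarin, {\it Growth theory of subharmonic functions}, Birkh\"auser, 2009. Numbering as in arXiv:0709.1077.

\bibitem{BGT} N.H. Bingham, C.M. Goldie, and J.L. Teugels, {\it Regular variation}, Cambridge University Press, 1987.

\bibitem{BM} P. Bleher and R. Mallison, Jr., {\it Zeros of sections of exponential sums}, Int. Math. Res. Not. (2006). Numbering as in arXiv:math-ph/0605066.

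\bibitem{CVW} A.J. Carpenter, R.S. Varga, and J. Waldvogel, {\it Asymptotics for the zeros of the partial sums of $e^z$. I}, Rocky Mountain J. Math. {\bf 21} (1991), 99--120.

\bibitem{Day} A. Dayan, {\it Zeros of normalized sections of non convergent power series}, arXiv:1901.08721.

\bibitem{ESV} A. Edrei, E.B. Saff, and R.S. Varga, {\it Zeros of sections of power series}, Lecture Notes in Math. 1002, Springer, 1983.

\bibitem{EO} A. Eremenko and I. Ostrovskii, {\it On the ``pits effect'' of Littlewood and Offord}, arXiv:0710.2870.

\bibitem{Fer} J.L. Fern\'andez, {\it Zeros of sections of power series: deterministic and random}, arXiv:1507.02843.

\bibitem{Hor} L. H\"ormander, {\it The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem{KZ} Z. Kabluchko and D. Zaporozhets, {\it Asymptotic distribution of complex zeros of random analytic functions}, Ann. Probab. {\bf 42} (2014), 1374--1395.

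\bibitem{Lev} B.Ja. Levin, {\it Distribution of zeros of entire functions}, Amer. Math. Soc., 1980.

\bibitem{MM} K.T.-R. McLaughlin and P.D. Miller, {\it The $\bar\partial$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights}, arXiv:math/0406484.

\bibitem{NR} D.J. Newman and T.J. Rivlin, {\it The zeros of the partial sums of the exponential function}, J. Approx. Theory {\bf 5} (1972), 405--412; correction, {\bf 16} (1976), 299--300.

\bibitem{OZ} I. Ostrovskii and N. Zheltukhina, {\it The asymptotic zero distribution of sections and tails of classical Lindel\"of functions}, Math. Nachr. {\bf 283} (2010), 573--587.

\bibitem{Ros} P.C. Rosenbloom, {\it Distribution of zeros of polynomials}, in: Lectures on functions of a complex variable (W. Kaplan, ed.), University of Michigan Press, 1955.

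\bibitem{Sim} B. Simon, {\it Fine structure of the zeros of orthogonal polynomials, II. OPUC with competing exponential decay}, arXiv:math/0411392.

\bibitem{Sze} G. Szeg\H o, {\it \"Uber eine Eigenschaft der Exponentialreihe}, Sitzungsber. Berl. Math. Ges. {\bf 23} (1924), 50--64.

\bibitem{V1} A.R. Vargas, {\it Zeros of sections of some power series}, M.Sc. thesis, Dalhousie University, 2012, arXiv:1208.5186.

\bibitem{V2} A.R. Vargas, {\it Limit curves for zeros of sections of exponential integrals}, arXiv:1302.3695.

\bibitem{V3} A.R. Vargas, {\it Scaling limits for partial sums of power series}, Ph.D. thesis, Dalhousie University, 2016.

\bibitem{Zhe} N. Zheltukhina, {\it Asymptotic zero distribution of sections and tails of Mittag-Leffler functions}, C. R. Math. {\bf 335} (2002), 133--138.

\end{thebibliography}
\end{document}
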